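\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{Pro}{Proposition}
\newtheorem{Le}[Pro]{Lemma}
\newtheorem{The}[Pro]{Theorem}
\newtheorem{Co}[Pro]{Corollary}
\theoremstyle{definition}
\newtheorem{De}[Pro]{Definition}

\def\Pol{{\sf Pol}}
\def\TT{{\sf T}}
\def\SG{{\sf SG}}
\def\Nil{{\sf Nil}}
\def\Ab{{\sf Ab}}
\def\Rng{{\sf Rng}}
\def\Coalg{{\sf Coalg}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\GG{{\mathcal G}}
\def\ab{^{\mathrm{ab}}}
\def\e{_{\mathrm e}}
\def\ee{_{\mathrm{ee}}}
\def\tb{\mathbin{\bar\otimes}}
\let\ox\otimes
\DeclareMathOperator\cro{cr}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Cok{Coker}
\DeclareMathOperator\Lie{Lie}

\begin{document}

\title[Tensor products of polynomial endofunctors]{Tensor products of
polynomial endofunctors\\ of the category of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

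\begin{abstract}
The symmetric monoidal tensor product of square groups is extended, for every
$n$, to a category of endofunctors of degree $\le n$ containing all square
groups and all colimit preserving endofunctors of the nilpotent groups of
class $n$. The latter are classified, and their composition is shown to be
symmetric. The category of all endofunctors of degree $\le n$ has a right
exact monoidal structure if and only if $n\le2$.
\end{abstract}

\maketitle

The tensor product of abelian groups can be viewed as a product of linear
endofunctors of the category of groups. Baues, Jibladze and Pirashvili
\cite{BJP} extended it to quadratic endofunctors, and this raises the problem
of passing from degree two to an arbitrary degree. In this paper we construct
an extension in every degree. We also determine the degrees in which a right
exact tensor product can be defined for all functors.

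Let $\Pol_n$ be the category of reduced endofunctors of degree $\le n$ of the
category of groups which preserve filtered colimits and reflexive
coequalizers. Then $\Pol_1$ is the category $\Ab$ of abelian groups and
$\Pol_2$ is the category $\SG$ of square groups \cite{BP}. The part of the
integers is played in $\Pol_n$ by the functor
$$U_n(G)=G/\gamma_{n+1}G,$$
where $\gamma_k$ is the lower central series. The main theorem of \cite{BJP}
provides a symmetric monoidal category $(\SG,\odot,U_2)$, whose tensor product
is right exact.

Let $\Nil_n$ be the category of nilpotent groups of class $\le n$ and let
$\Sigma_n\subset\Pol_n$ be the category of its colimit preserving
endofunctors. We write $\TT_n$ for the full subcategory of $\Pol_n$ formed by
the finite products of objects of $\SG,\Sigma_3,\dots,\Sigma_n$, so that
$\TT_2=\SG$. We prove:

\medskip
{\bf Theorem}. \emph{For every $n\ge2$ there is a right exact tensor product
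making
$$(\TT_n,\odot,U_n)$$
a symmetric monoidal category. It is the product of \cite{BJP} on square
groups and it is composition on $\Sigma_n$. For $n\ge3$ the whole category
$\Pol_n$ has no right exact monoidal structure, symmetric or not, with any
unit object.}
\medskip

The last section of \cite{BJP} asks whether the monoidal category
$(\Sigma_n,\circ)$ is symmetric for all $n$. This was known for $n\le2$, by
Jibladze's description of $\Sigma_2$ (see \cite{J}, \cite{BJP}), and the
analogue for all groups follows from a theorem of Kan \cite{Kan}. We answer
the question affirmatively by identifying $\Sigma_n$ with an explicit category
of cocommutative coalgebras over $\ZZ$. The tensor product on $\TT_n$ is then
assembled from this result and from the theorem of \cite{BJP}, which we use
and do not reprove. The obstruction on $\Pol_n$ comes from the Jacobi
identity.

The study of $\Sigma_n$ draws on two older ideas. The first is that cogroups
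in algebras tend to be free. This is due to Berstein \cite{Be} for connected
graded algebras and to Fresse \cite{Fr} for complete algebras over an operad
in characteristic zero; see also \cite{BH}. The second is the description of
the Magnus expansion of a free group by the shuffle relations of Chen, Fox and
Lyndon \cite{CFL}. Our cogroups need not be free and may have torsion, so both
ideas have to be reworked over $\ZZ$. For later developments of quadratic
algebra we refer to \cite{HV} and \cite{GHV}.

\section{Monoidal categories of polynomial functors}\label{main}

In this section we fix the definitions and formulate the results. Groups are
written multiplicatively, and $[x_1,\dots,x_k]=[[x_1,\dots,x_{k-1}],x_k]$.

Let $\Pol_\infty$ be the category of endofunctors $M$ of the category of
groups which satisfy $M(1)=1$ and preserve filtered colimits and reflexive
coequalizers. By restriction it is equivalent to the category of reduced
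functors from finitely generated free groups to groups. Elements, subobjects,
quotients, commutators and exact sequences are understood pointwise on
finitely generated free groups.

For a group or functor $X$ with commuting idempotent endomorphisms
$e_1,\dots,e_m$ we put $\cro(X)=\bigcap_s\Ker(e_s)$. The \emph{cross-effect}
$M(G_1|\cdots|G_m)$ is $\cro(M(G_1*\dots*G_m))$, where $e_s$ kills the factor
$G_s$. The subcategory $\Pol_n$ consists of the functors whose cross-effects
vanish for $m=n+1$.

\begin{De}
A functor $\Theta$ between such categories is \emph{right exact} if it takes
every short exact sequence $0\to K\to M\to N\to0$ to an exact sequence
$$\Theta K\to\Theta M\to\Theta N\to0.$$
It is \emph{split exact} if this holds whenever $M\to N$ has a section. A
monoidal structure is right exact, or split exact, if its tensor product is so
in each variable.
\end{De}

For endofunctors of $\Ab$ split exactness is just additivity. The following
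result extends \cite[Theorem 3]{BJP} to all degrees.

\begin{The}\label{tensor}
For $n\ge2$ the category $\TT_n$ has a symmetric monoidal structure $\odot$
with unit object $U_n$ and with the following properties.
\begin{enumerate}
\item[i)] On square groups $\odot$ is the tensor product of \cite{BJP}.
Passing to the largest quadratic quotient is a faithful symmetric monoidal
functor $\TT_n\to\SG$.
\item[ii)] One has $M\odot N\cong N\circ M$ for $M\in\Sigma_n$ and
$N\in\TT_n$.
\item[iii)] Each functor $M\odot-$ preserves finite products and is right
exact on short exact sequences with terms in $\TT_n$.
\end{enumerate}
\end{The}

This is proved in Section \ref{glue}. It rests on a description of
$\Sigma_n$. Let $\Coalg$ be the category of abelian groups $V$ equipped with a
cocommutative homomorphism $\delta:V\to V\ox V$. Neither a counit nor
coassociativity is required. This category is symmetric monoidal under the
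tensor product of abelian groups. For a ring $J$ the group $\Hom(V,J)$ has the
convolution product $fg=\mathrm{mult}\circ(f\ox g)\circ\delta$.

\begin{De}
An abelian group $V$ is \emph{$n$-admissible} if its $p$-primary torsion
subgroup is divisible for every prime $p\le n$. An object $(V,\delta)$ of
$\Coalg$ is \emph{$n$-binomial} if $V$ is $n$-admissible, $\delta$ is
coassociative, and for every prime $p\le n$ the ring $\Hom(V,\FF_p)$ satisfies
the identity $\lambda^p=\lambda$.
\end{De}

\begin{The}\label{sigma}
For $n\ge2$ the assignment $F\mapsto F(\ZZ)\ab$ lifts to a full and faithful
strong monoidal functor
$$(\Sigma_n,\circ)\to(\Coalg,\ox).$$
Hence $(\Sigma_n,\circ)$ is symmetric monoidal. For $n\ge3$ the essential
image consists of the $n$-binomial coalgebras.
\end{The}

The proof occupies Section \ref{coalg}. For example, the dual of the ring of
integers of a number field is $n$-binomial precisely when all primes $p\le n$
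split completely. The conditions change only when $n$ reaches a prime $p$,
where they exclude $(\ZZ/p,0)$. This gives the following.

\begin{Co}
For $n\ge4$ the functor $\Sigma_n\to\Sigma_{n-1}$, $F\mapsto F/\gamma_nF$, is
full and faithful. It is an equivalence if and only if $n$ is not a prime.
\end{Co}

Next we show that in Theorem \ref{tensor} one cannot replace $\TT_n$ by
$\Pol_n$, even if almost all the requirements are dropped.

\begin{The}\label{nogo}
Let $1\le n<\infty$. The category $\Pol_n$ has a split exact monoidal
structure if and only if $n\le2$. The same holds for right exact monoidal
structures.
\end{The}

No assumption is made here on the unit object, on symmetry, or on
compatibility with $\odot$. Removing the bound on the degree does not help.

\begin{Pro}\label{infty}
The category $\Pol_\infty$ has no right exact monoidal structure whose unit
object is the identity functor.
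\end{Pro}

The last two results are proved in Section \ref{exact}, which depends only on
Section \ref{prelim}.

\section{Preliminaries on polynomial functors}\label{prelim}

The facts in this section are standard; compare \cite{HV} and
\cite[Section 1]{GHV}.

\begin{Le}\label{idem}
Consider groups with commuting idempotent endomorphisms $e_1,\dots,e_m$.
\begin{enumerate}
\item[i)] A surjection $X\to Y$ commuting with the $e_s$ maps $\cro(X)$ onto
$\cro(Y)$.
\item[ii)] Let $X$ be generated by subgroups $X_1,\dots,X_m$ such that $e_s$
kills $X_s$ and is the identity on $X_t$ for $t\ne s$. Then
$\cro(X)\subset\gamma_mX$. Modulo $\gamma_{m+1}X$ it is generated by the
commutators $[x_1,x_{\omega2},\dots,x_{\omega m}]$, where $x_s\in X_s$ and
$\omega$ is a permutation of $\{2,\dots,m\}$. For $m=2$ one has
$\cro(X)=[X_1,X_2]$.
\end{enumerate}
\end{Le}

\begin{proof}
i) Choose a preimage $x$ and replace it by $xe_s(x)^{-1}$ for $s=1,\dots,m$ in
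turn.

ii) The group $\gamma_kX/\gamma_{k+1}X$ is generated by $k$-fold commutators
of elements of the $X_s$. The operator $\prod_s(1-e_s)$ fixes such a
commutator if every index occurs in it, and kills it otherwise. It also fixes
the class of any element of $\cro(X)\cap\gamma_kX$. So this class is zero for
$k<m$, and for $k=m$ it is a sum of commutators containing each index once.
By the Jacobi identity these can be rewritten so as to begin with the index
$1$. If $m=2$, then $[X_1,X_2]$ is normal and lies in $\cro(X)$, and every $x$
is congruent modulo it to $e_2(x)e_1(x)$.
\end{proof}

In particular $\Pol_n$ is closed under quotients, as well as under subobjects
and finite products. Let $t_nM(G)$ be the quotient of $M(G)$ by the image of
the $(n+1)$-st cross-effect $M(G|\cdots|G)$ under the folding map. Then $t_n$
is left adjoint to the inclusion $\Pol_n\subset\Pol_\infty$
\cite[Proposition 1.10]{HV}. It preserves finite products, and it is right
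exact by Lemma \ref{idem}\,i). Coproducts in $\Pol_n$ are obtained by applying
$t_n$ to pointwise free products, so they are pointwise generated by the
summands.

\begin{Le}\label{comm}
Every $M\in\Pol_n$ takes values in $\Nil_n$. For morphisms
$f_1,\dots,f_n:N\to M$ the commutator $[f_1u_1,\dots,f_nu_n]$ defines a
morphism $(t_1N)^{\ox n}\to M$.
\end{Le}

\begin{proof}
Let $G'$ be the free product of $n+1$ copies of $G$. Place $n+1$ elements of
$M(G)$ in $M(G')$ by means of the different copies. Their commutator lies in
the cross-effect and so is trivial. Folding gives the first claim. In
particular $t_1N$ is abelian and the $n$-fold commutator in $M$ is
multilinear. If some $u_j$ comes from $N(G|G)$, we use two copies of $G$ for
$u_j$ and one for each other entry, and the same argument shows that
$[f_1u_1,\dots,f_nu_n]=1$.
\end{proof}

We denote the coproduct in $\Nil_n$ by $\vee$. If $C$ is a cogroup in
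$\Nil_n$, then the groups $\Hom(C,G)$ lie in $\Nil_n$. Indeed, the commutator
of the $n+1$ inclusions in the group $\Hom(C,C^{\vee(n+1)})$ has its image in
$\cro(C^{\vee(n+1)})$, which is trivial by Lemma \ref{idem}. By Freyd's
theorem \cite{Freyd} the functor $F\mapsto C=F(\ZZ)$ is therefore an
equivalence between $\Sigma_n$ and the category of cogroups in $\Nil_n$, and
$\Hom(C,-)$ is right adjoint to $F$.

We regard $F\in\Sigma_n$ as the functor $G\mapsto F(U_nG)$ on all groups. By
Lemma \ref{idem} this makes $\Sigma_n$ a full subcategory of $\Pol_n$. For
$m\le n$ the right adjoint of $F$ preserves $\Nil_m$. Hence $F/\gamma_{m+1}F$
belongs to $\Sigma_m$, and by Lemma \ref{comm}
\begin{equation}\label{trunc}
t_mF=F/\gamma_{m+1}F\in\Sigma_m .
\end{equation}
For $m=1$ this says that $F(G)\ab=C\ab\ox G\ab$.

\section{Preliminaries on tensor rings}

Fix $n\ge2$. For an abelian group $V$ let $T(V)=\ZZ\oplus T_+(V)$ be the
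tensor ring modulo the terms of degree $>n$. Tensor products of such rings are
also taken modulo total degree $>n$. A homomorphism $\delta:V\to V\ox V$
determines a ring homomorphism
$$\Delta:T(V)\to T(V)\ox T(V),\qquad \Delta(v)=v\ox1+1\ox v+\delta(v).$$
For $\delta=0$ we denote it by $\Delta_0$. On a homogeneous element, $\Delta$
and $\Delta_0$ agree up to terms of higher degree. We call $x$
\emph{primitive} if $\Delta_0x=x\ox1+1\ox x$. Let $\GG_n(V)$ be the group of
all $g\in1+T_+(V)$ with $\Delta g=g\ox g$. Truncating at degree $k\le n$
instead of $n$ we obtain groups $\GG_k(V)$, and $\GG_1(V)=V$. Let $\Lie_k(V)$
be the part of degree $k$ of the free Lie ring on $V$.

\begin{Le}\label{lie}
If $V$ is $n$-admissible and $k\le n$, then $j:\Lie_k(V)\to V^{\ox k}$ is
injective and its image is the group of primitive elements of degree $k$.
\end{Le}

\begin{proof}
For free abelian $V$ this is the classical theorem of Witt and Friedrichs
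\cite{R}, and the torsion free case follows by filtered colimits. In general
we may localize at a prime $p$.

Let $p>n$. The Dynkin map $\theta(v_1\cdots v_k)=[v_1,\dots,v_k]$ satisfies
$\theta j=k$, and $j\theta$ is the convolution of the antipode of $\Delta_0$
with the degree operator \cite[Chapter 1]{R}. These identities pass from free
abelian groups to their quotients. The second gives $j\theta(x)=kx$ for
primitive $x$. Since $k$ is invertible, we are done.

Let $p\le n$. Then $V=V'\oplus D$ with $V'$ torsion free and $D$ a divisible
$p$-group. As $D\ox D=0$, it remains to consider the parts of degree one in
$D$. Let $B$ be the tensor ring of $V'$. We write $E=B\ox D\ox B$ for this
part of the tensor ring of $V$, and $\Lambda$ for this part of the free Lie
ring. By the Jacobi identity the map $D\ox B\to\Lambda$,
$d\ox v_1\cdots v_r\mapsto[d,v_1,\dots,v_r]$, is surjective. The composite
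$$B\ox D\ox B\to B\ox\Lambda\to E,$$
in which the second map is multiplication, is unitriangular with respect to
the number of letters to the left of $d$. So both maps are bijective, and
$\Lambda$ embeds in $E$. Let $\rho:E\to B\ox E$ be the relevant component of
$\Delta_0$. Since Lie elements are primitive, we have
\begin{equation}\label{cofree}
E=B\ox\Lambda,\qquad\rho=\Delta_0\ox\Lambda .
\end{equation}
If $x\in E$ is primitive, then $\rho x=1\ox x$. Applying the augmentation to
the second factor $B$ gives $x\in\Lambda$.
\end{proof}

\begin{Le}\label{magnus}
Let $V$ be $n$-admissible.
\begin{enumerate}
\item[i)] Let $G\in\Nil_n$ and let $\mu:G\to1+T_+(V)$ be a homomorphism whose
linear term induces $G\ab\cong V$. Then $\mu$ is injective and
$\gamma_kG/\gamma_{k+1}G\cong\Lie_k(V)$ for $k\le n$.
\item[ii)] If a subgroup $G\subset\GG_n(V)$ maps onto $V$, then it maps onto
each $\GG_k(V)$. In particular $G=\GG_n(V)$. Moreover $G\ab=V$.
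\end{enumerate}
\end{Le}

\begin{proof}
i) The composite of the surjection $\Lie_k(V)\to\gamma_kG/\gamma_{k+1}G$ with
the map to $V^{\ox k}$ induced by $\mu$ is the injection $j$.

ii) If $g=1+g_i+\cdots$ lies in $\GG_k(V)$, then its leading term
$g_i\in V^{\ox i}$ is primitive. By Lemma \ref{lie} it is the leading term of
an element of $\gamma_iG$. Divide by this element and continue. If the linear
term of $g$ is zero, only elements of $\gamma_2G$ are used.
\end{proof}

\section{Cogroups in nilpotent rings}

Let $\Rng_n$ be the category of associative rings $J$ without unit such that
$J^{n+1}=0$. Here we prove a version of Berstein's theorem \cite{Be} for this
category, with no flatness assumption. The coproduct of $r$ copies of $T_+(V)$
is $T_+(V^r)$. It has one summand $V^{\ox k}$ for each word of length
$1\le k\le n$ in the letters $1,\dots,r$, and we indicate summands by
subscripts.

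\begin{Pro}\label{normal}
Let $K$ be a cogroup in $\Rng_n$ with comultiplication $\psi$, and put
$V=K/K^2$. There is a unique additive section $V\to K$ which extends to an
isomorphism $T_+(V)\cong K$ and for which
\begin{equation}\label{psi}
\psi(v)=v_1+v_2+\delta(v)_{12}
\end{equation}
with some $\delta:V\to V\ox V$. The section and $\delta$ are natural in $K$.
If $n\ge3$, then $\delta$ is coassociative.
\end{Pro}

\begin{proof}
We first construct an analogue of the Fox derivative. Put $K^+=\ZZ\oplus K$
and $A=(K^+/K^n)\ox V$. Make $K\oplus A$ an object of $\Rng_n$ by
$(x,a)(y,b)=(xy,xb)$. In the group $\Hom(K,K\oplus A)$ form the product of
$x\mapsto(0,1\ox\bar x)$ and $x\mapsto(x,0)$, in this order. Projecting to $K$
and to $A/KA=V$, we see that the product has the form $x\mapsto(x,\partial x)$
with
$$\partial(xy)=x\,\partial y,\qquad \partial x\equiv1\ox\bar x\pmod{KA}.$$

We claim that for $k\le n$ the induced map
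$\partial_k:K/K^{k+1}\to(K^+/K^k)\ox V$ is bijective, and that the section
$v\mapsto\partial_k^{-1}(1\ox v)$ identifies $K^+/K^{k+1}$ with
$\bigoplus_{i\le k}V^{\ox i}$. This is clear for $k=1$. If it holds for $k-1$,
then the kernel of $(K^+/K^k)\ox V\to(K^+/K^{k-1})\ox V$ is $V^{\ox k}$. The
composite of the surjection $V^{\ox k}\to K^k/K^{k+1}$ with $\partial_k$ is
the identity of this kernel. So both maps are bijective, and the claim for $k$
follows from the five lemma.

Thus $K=T_+(V)$, naturally in $K$. Let $\psi_w$ be the component of $\psi|_V$
at a word $w$ in $1,2$. The counit axiom says that $\psi_1$ and $\psi_2$ are
the identity and that $\psi_{1^k}=\psi_{2^k}=0$ for $k\ge2$. By definition
$\partial v=\sum_{k\ge0}\psi_{2^k1}(v)$. Hence our section is characterized by
$\psi_{2^k1}=0$ for $k\ge1$, which gives uniqueness. Now we compare components
of the equal maps $\alpha=(\psi\sqcup1)\psi$ and $\beta=(1\sqcup\psi)\psi$
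from $V$ to $T_+(V^3)$.

First take a word $u1$, where $u$ is a nonempty word in $2,3$. The component
of $\beta$ factors through some $\psi_{2^k1}$ with $k\ge1$, so it is zero. In
$\alpha$ the second application of $\psi$ can only contribute $\psi_1$ and
$\psi_2$. So the component of $\alpha$ is $\psi_{w1}$, where $w$ arises from
$u$ by $2\mapsto1$, $3\mapsto2$. Thus $\psi_{w1}=0$ for all nonempty $w$.

Next take $u2$, where $u$ is a word in $1,3$ containing $3$. The component of
$\alpha$ is zero by the previous step. The component of $\beta$ is
$\psi_{w2}$, where $w$ arises from $u$ by $3\mapsto2$. So only $\psi_1$ and
the $\psi_{1^k2}$ can be nonzero.

Finally take $21^{k-1}3$ with $k\ge2$. The component of $\alpha$ is
$\psi_{1^k2}$. That of $\beta$ is zero, since in the words occurring in
$\beta$ all letters $1$ come first. This proves \eqref{psi} with
$\delta=\psi_{12}$. For $n\ge3$ the word $123$ gives coassociativity.
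\end{proof}

\section{Colimit preserving endofunctors as coalgebras}\label{coalg}

In this section we prove Theorem \ref{sigma}.

\subsection{The coalgebra of a cogroup}
The functor $\Rng_n\to\Nil_n$, $J\mapsto1+J$, has a left adjoint. It takes a
group to its augmentation ideal modulo the $(n+1)$-st power. Let
$F\in\Sigma_n$, $C=F(\ZZ)$ and $V=C\ab$. The left adjoint takes the cogroup
$C$ to a cogroup $K$ in $\Rng_n$ with $K/K^2=V$. Proposition \ref{normal} now
gives a natural map $\delta$ and a natural homomorphism
$$\mu:C\to1+T_+(V),$$
whose image spans $T(V)$. By uniqueness, $(V,\delta)$ does not change when $F$
is replaced by $t_mF$ with $2\le m\le n$.

The homomorphisms $\mu\ox1$ and $1\ox\mu$ from $C$ to the units of
$T(V)\ox T(V)$ have commuting images. So the map which they define on
$C\vee C$ factors through $C\times C$. The composite
$C\to C\vee C\to C\times C$ is the diagonal, and \eqref{psi} yields
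$$\Delta\mu(c)=\mu(c)\ox\mu(c).$$
Hence $\Delta$ is cocommutative, and so is $\delta$. We have obtained a
functor $\Sigma_n\to\Coalg$.

\begin{Le}\label{adm}
The group $V$ is $n$-admissible, and $\mu$ is an isomorphism
$C\cong\GG_n(V)$. The map $C\vee C\to1+T_+(V^2)$ is injective.
\end{Le}

\begin{proof}
Suppose that the $p$-primary torsion is not divisible for some $p\le n$. Then
$V$ has a cyclic direct summand of order $m=p^r>1$
\cite[Theorems 7 and 9]{Kap}. Projection onto it maps $T(V)$ to the
commutative ring $\ZZ[t]/(mt,t^{n+1})$. The resulting homomorphism from $C$ to
the units of this ring factors through $V$. The generator of the summand goes
to an element $1+y$ with $y\equiv t\pmod{t^2}$ and $(1+y)^m=1$. As
$y,\dots,y^n$ is a basis of the ideal $(t)$ over $\ZZ/m$, it follows that $m$
divides $\binom mp$. But this number has $p$-adic valuation $r-1$. So $V$ is
$n$-admissible, and the rest follows from Lemma \ref{magnus}.
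\end{proof}

\subsection{Symmetry of composition}
Let $F'$ be a second object, with cogroup $C'$ and coalgebra $V'$. A morphism
of cogroups $C\to C'$ inducing $f:V\to V'$ is the restriction of $T(f)$, by
naturality and Lemma \ref{adm}. So our functor is faithful. Conversely, let
$f$ be a morphism of coalgebras. Then $T(f)$ commutes with $\Delta$ and
therefore maps $C=\GG_n(V)$ to $C'=\GG_n(V')$. It also commutes with $\psi$.
Since $C'\vee C'$ embeds in $T(V'^2)$, the map $C\to C'$ is a morphism of
cogroups. So the functor is full.

For $J\in\Rng_n$ the convolution ring $\Hom(V,J)$ lies in $\Rng_n$. It is
associative by Proposition \ref{normal} if $n\ge3$, and because triple
products vanish if $n=2$. Formula \eqref{psi} amounts to a natural isomorphism
of groups
$$\Hom(C,1+J)\cong1+\Hom(V,J).$$
Applying it twice we get
\begin{align*}
\Hom(FF'(\ZZ),1+J)&\cong\Hom(C',1+\Hom(V,J))\\
&\cong1+\Hom(V',\Hom(V,J))=1+\Hom(V\ox V',J),
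\end{align*}
where the last ring is the convolution ring of the tensor product coalgebra.
By the Yoneda lemma and the uniqueness in Proposition \ref{normal}, the
coalgebra of $F\circ F'$ is $V\ox V'$. Similarly the coalgebra of the identity
functor is $\ZZ$ with $\delta(1)=1\ox1$.

Taking $J^2=0$ shows that on underlying abelian groups these isomorphisms are
those of the strong monoidal functor $t_1:\Sigma_n\to\Sigma_1\simeq\Ab$. They
are therefore natural and coherent. So $\Sigma_n\to\Coalg$ is a full and
faithful strong monoidal functor, and the symmetry of $\Coalg$ lifts to
$\Sigma_n$.

\subsection{The essential image}
Let $n\ge3$. We first check that the coalgebra of $F\in\Sigma_n$ is
$n$-binomial. Take a prime $p\le n$ and $\lambda:V\to\FF_p$, and let $J$ be
the augmentation ideal of $\FF_p[y_1,\dots,y_p]/(y_1^2,\dots,y_p^2)$. As $1+J$
is abelian, the product in $\Hom(C,1+J)$ is the pointwise one. Evaluate
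$\prod_i(1+\lambda y_i)$ at an element $c$ with $\mu(c)=1+g_1+g_2+\cdots$ and
take the coefficient of $y_1\cdots y_p$. This gives
$$\lambda(g_1)^p=\sum_{\substack{k_1+\dots+k_m=p\\ k_i\ge1}}
\frac{p!}{k_1!\cdots k_m!}\,(\lambda^{k_1}\ox\dots\ox\lambda^{k_m})(g_m)
=\lambda^p(g_1).$$
Since $g_1\in V$ is arbitrary, $\lambda^p=\lambda$. The converse depends on
the next lemma.

\begin{Le}\label{lift}
If $(V,\delta)$ is $n$-binomial, then $\GG_n(V)\to V$ is surjective.
\end{Le}

\begin{proof}
By Lemma \ref{magnus} the assertion is equivalent to the surjectivity of all
maps $\GG_k(V)\to\GG_{k-1}(V)$, $2\le k\le n$. Represent an element of
$\GG_{k-1}(V)$ by $g$ and work modulo degree $>k$. Then $o=g\ox g-\Delta g$ is
homogeneous of degree $k$, and the element lifts if and only if
\begin{equation}\label{obs}
o=\Delta_0x-x\ox1-1\ox x\quad\text{for some }x\in V^{\ox k}.
\end{equation}
This condition can be tested after localization. So we may assume that $V$ is
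a $\ZZ_{(p)}$-module. Let $\delta^{(j)}:V\to V^{\ox j}$ be the iterated
comultiplication.

\emph{The case $p>n$.} Put
$$\ell(v)=\sum_{j=1}^n\frac{(-1)^{j-1}}j\,\delta^{(j)}(v).$$
The maps $\xi(v)=v\ox1$ and $\eta(v)=1\ox v$ commute under convolution, since
$\delta$ is cocommutative. Hence
$\Delta\ell=\log((1+\xi)(1+\eta))=\log(1+\xi)+\log(1+\eta)$. That is,
$\Delta\ell(v)=\ell(v)\ox1+1\ox\ell(v)$. So $\exp\ell(v)$ lies in $\GG_n(V)$
and lifts $v$.

\emph{The case $p\le n$, $V$ torsion free.} Form $\exp\ell(v)$ in
$T(V\ox\QQ)$. It is a noncommutative polynomial in the $\delta^{(j)}(v)$ with
fixed rational coefficients. Let $p^r$ clear their denominators over
$\ZZ_{(p)}$. Then $\exp\ell(v)\in T(V)$ if $v\in p^rV$. The same holds if
$\delta v\equiv v\ox v\pmod{p^r}$, because then
$\delta^{(j)}(v)\equiv v^{\ox j}$, and substituting $v^{\ox j}$ for
$\delta^{(j)}(v)$ in the polynomial gives $1+v$. It suffices to show that
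elements of the second kind span $V/pV$, for they then generate $V/p^rV$.

The coalgebra $V/pV$ is a union of finite dimensional subcoalgebras (adjoin a
counit and use \cite[Theorem 2.2.1]{Sw}). Their duals are finite commutative
$\FF_p$-algebras with $\lambda^p=\lambda$, hence products of copies of
$\FF_p$. So the nonzero elements $s$ with $\delta s=s\ox s$ form a basis of
$V/pV$. Suppose that $v$ lifts such an $s$ and that $\delta v=v\ox v+p^mz$
with $m\ge1$. The tensor $z$ is symmetric, and coassociativity gives, modulo
$p$,
$$z\ox s+(\delta\ox1)z=s\ox z+(1\ox\delta)z.$$
Write $z\equiv\sum z_{ab}\,a\ox b$ in our basis and compare the coefficients
of $a\ox a\ox c$ for $a\ne s$, $c\ne a$. We find $z_{as}=-z_{aa}$, and
$z_{ac}=0$ for $c\ne a,s$. Thus
$$z\equiv z_{ss}\,s\ox s+\sum_{a\ne s}z_{aa}(a\ox a-a\ox s-s\ox a).$$
If $y$ lifts $z_{ss}s-\sum_{a\ne s}z_{aa}a$, then $v'=v+p^my$ satisfies
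$\delta v'\equiv v'\ox v'\pmod{p^{m+1}}$. Induction on $m$ completes this
case.

\emph{The general case $p\le n$.} Write $V=V'\oplus D$ as in the proof of
Lemma \ref{lie}. The torsion free quotient $V'\cong V/D$ is an $n$-binomial
coalgebra. By the previous case we can choose the term of degree $k$ of $g$ so
that $o$ vanishes modulo $D$. Then $o\in B\ox E\oplus E\ox B$. Let $o'$ be its
component in $B\ox E$. Since $\Delta$ is cocommutative and coassociative, $o$
is symmetric and
$$o\ox1+(\Delta_0\ox1)o=1\ox o+(1\ox\Delta_0)o.$$
The component of this equation in $B\ox B\ox E$ is
$(\Delta_0\ox1)o'=1\ox o'+(1\ox\rho)o'$. Use \eqref{cofree} and apply the
augmentation $\varepsilon$ to the third factor $B$. For
$x=(1\ox\varepsilon\ox1)o'\in B\ox\Lambda=E$ we obtain $\rho x=1\ox x+o'$. By
symmetry this is \eqref{obs}.
\end{proof}

Now let $(V,\delta)$ be $n$-binomial and put $C=\GG_n(V)$. Give $V^r$ the
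direct sum comultiplication. Lemmas \ref{lift} and \ref{magnus} show first
that $C\ab=V$, and then that $C^{\vee r}\cong\GG_n(V^r)$. The ring $T_+(V)$
represents the group valued functor $J\mapsto1+\Hom(V,J)$. It is therefore a
cogroup, with comultiplication \eqref{psi}.

Let $\xi_1,\xi_2$ be the two inclusions of $V$ in the first factor of
$T(V^2)\ox T(V^2)$, and $\eta_1,\eta_2$ those in the second. Under convolution
each $\xi_i$ commutes with each $\eta_j$, so
$$(1+\xi_1)(1+\eta_1)(1+\xi_2)(1+\eta_2)
=(1+\xi_1)(1+\xi_2)(1+\eta_1)(1+\eta_2).$$
This says that $\Delta\psi=(\psi\ox\psi)\Delta$. Likewise the coinverse
commutes with $\Delta$, because
$((1+\xi)(1+\eta))^{-1}=(1+\xi)^{-1}(1+\eta)^{-1}$. So these maps restrict to
$C\to C\vee C$ and $C\to C$. The cogroup axioms hold because $C^{\vee r}$
embeds in $T(V^r)$. Let $K$ be the cogroup in $\Rng_n$ associated with $C$.
The inclusion of $C$ induces a morphism of cogroups $K\to T_+(V)$ which is the
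identity of $V$ on indecomposables. By naturality in Proposition \ref{normal}
the coalgebra of $C$ is $(V,\delta)$. This completes the proof of Theorem
\ref{sigma}.

\section{The tensor product on $\TT_n$}\label{glue}

In this section we prove Theorem \ref{tensor}. We use that $(\SG,\odot,U_2)$
is symmetric monoidal and that $\odot$ is right exact and preserves finite
products \cite[Theorem 3, Proposition 4]{BJP}.

\subsection{Comparison with composition}
Quadratic functors factor through $\Nil_2$ \cite{BP}. So for $M\in\Sigma_2$
and $N\in\SG$ the composite $N\circ M$ is quadratic. It is the square group
denoted by $M\square N$ in \cite[Section 15]{BJP}, where a natural morphism
$\sigma:M\square N\to M\odot N$ is constructed. It is shown in
\cite[Section 16]{BJP} that $\sigma$ is invertible when both factors lie in
$\Sigma_2$. We need a little more.

\begin{Le}\label{box}
The morphism $\sigma:N\circ M\to M\odot N$ is an isomorphism for
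$M\in\Sigma_2$ and every square group $N$.
\end{Le}

\begin{proof}
In this proof the notation, including $\Delta$ and $T$, is that of \cite{BJP}.
The condition $M\in\Sigma_2$ means that $(-|-)_H:\Cok(P_M)^{\ox2}\to M\ee$ is
bijective \cite[Section 16.2]{BJP}. The group $(M\square N)\ee$ is the
quotient of
$$\bigl(M\ee\ox\Cok(P_N)\bigr)\oplus\bigl(\Cok(P_M)^{\ox2}\ox N\ee\bigr)$$
by $(x|y)_H\ox\bar z\sim\bar y\ox\bar x\ox\Delta z$, and this relation just
eliminates the first summand. Since
$\sigma\ee(\bar x\ox\bar y\ox c)=(y|x)_H\ox c$, the map $\sigma\ee$ is
bijective.

On the $\mathrm e$-level we send the generators of \cite[Definition 2]{BJP} to
$M\square N$ by
$$x\mathbin{\underline\circledcirc}z\mapsto x\ox z,\qquad
a\tb c\mapsto P\sigma\ee^{-1}(a\ox c).$$
In particular $(y|x)_H\tb c$ goes to $[x,y]\ox c$. Relation (1) of that
definition is respected since $P$ is a homomorphism with central image.
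Relations (2), (3) and (4) become defining relations of $(M\square N)\e$.
Relation (5) follows from $P(a\ox\bar z)=Pa\ox z$ and
$\sigma\ee(a\ox\bar z)=a\ox\Delta z$. Relation (6) follows from $PT=P$, as
$\sigma\ee$ commutes with $T$. The resulting homomorphism is inverse to
$\sigma\e$ on generators.
\end{proof}

\begin{Le}\label{faith}
The functor $t_2:\TT_n\to\SG$ is faithful. Its restriction to each $\Sigma_m$,
$m\ge2$, is full.
\end{Le}

\begin{proof}
The second claim follows from Theorem \ref{sigma}, since $F$ and $t_2F$ have
the same coalgebra. For the first it suffices to consider $f,g:M\to F$ with
$M\in\TT_n$, $F\in\Sigma_m$ and $t_2f=t_2g$. By \eqref{trunc} they agree
modulo $\gamma_3F$. Suppose that they agree modulo $\gamma_kF$, where
$3\le k\le m$. By Lemmas \ref{lie} and \ref{magnus}, $x\mapsto f(x)g(x)^{-1}$
is a natural homomorphism
$$M(G)\ab\to\gamma_kF(G)/\gamma_{k+1}F(G)\subset V^{\ox k}\ox(G\ab)^{\ox k},
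\qquad V=F(\ZZ)\ab.$$
The source has degree $\le2$. The functor on the right has no nonzero
subfunctor of degree $<k$. Indeed, the map induced by the diagonal
$G\ab\to(G\ab)^k$, followed by the projection to the $k$-th cross-effect, is
injective. So $f$ and $g$ agree modulo $\gamma_{k+1}F$, and by induction
$f=g$.
\end{proof}

\subsection{Construction and coherence}
Call square groups \emph{basic of level $2$}, and objects of $\Sigma_l$ with
$3\le l\le n$ \emph{basic of level $l$}. Replacing $\TT_n$ by an equivalent
category, we may assume that each object is given as a product of basic
objects with specified levels. For $M$ basic of level $l$ and $N\in\TT_n$ put
\begin{equation}\label{def}
M\odot N=\begin{cases}M\odot t_2N,&l=2,\\ (t_lN)\circ M,&l\ge3.\end{cases}
\end{equation}
For $M=\prod M_i$ put $M\odot N=\prod(M_i\odot N)$. This is a functor of $N$
which preserves finite products. If $M$ and $N$ are basic of levels $l$ and
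$m$, then by \eqref{trunc} the object $M\odot N$ is basic of level
$\min(l,m)$. For $l\ge3$ we have $t_2(t_lN\circ M)=t_2N\circ t_2M$. So Lemma
\ref{box} gives, for all $M$ and $N$, an isomorphism
$$t_2(M\odot N)\cong t_2M\odot t_2N,$$
natural in $N$. We use it as an identification. By Lemma \ref{faith} a
morphism $t_2X\to t_2Y$ has at most one lift $X\to Y$.

For basic objects, the associativity, symmetry and unit isomorphisms of $\SG$
connect the quadratic quotients of basic objects of the same level. By Lemma
\ref{faith} they lift, together with their inverses. For arbitrary objects
they are products of such isomorphisms, and so they lift as well. For a
morphism $g$ of $\TT_n$ the map $1\odot t_2g$ lifts, because $M\odot N$ is a
functor of $N$. Conjugating with the symmetry we see that $t_2f\odot1$ lifts
too. We define $f\odot g$ to be the lift of $t_2f\odot t_2g$. Functoriality,
naturality of the constraints and all coherence axioms hold after applying the
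faithful functor $t_2$. Hence they hold in $\TT_n$.

Properties i) and ii) are clear from the construction. For iii), recall that
$t_l$ and the tensor product of square groups are right exact. Moreover an
exact sequence $K\to N\to N'\to0$ in $\Pol_n$ remains exact when evaluated at
an arbitrary group, such as $M(G)$. This is because every group is a reflexive
coequalizer of free groups, and such sequences are preserved by filtered
colimits and reflexive coequalizers. So both functors in \eqref{def} are right
exact, and Theorem \ref{tensor} is proved.

\section{Exactness and the Jacobi identity}\label{exact}

In this section we prove Theorem \ref{nogo} and Proposition \ref{infty}. By
the coherence theorem we may omit the associativity and unit isomorphisms from
the notation.

\subsection{Split exact functors and commutators}
Let $n\le\infty$ and let $\Theta$ be a split exact endofunctor of $\Pol_n$.
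The sequence $0\to0\to0$ shows that $\Theta0=0$, so $\Theta$ preserves zero
morphisms. For a subobject $K$ of $M$ let $K^\Theta$ be the image of
$\Theta K\to\Theta M$.

\begin{Le}\label{theta}
\
\begin{enumerate}
\item[i)] For commuting idempotents $e_1,\dots,e_m$ of $M$ one has
$\cro(M)^\Theta=\cro(\Theta M)$.
\item[ii)] For subobjects $K,K'$ of $M$ one has
$[K^\Theta,K'^\Theta]\subset[K,K']^\Theta$. In particular $\Theta M$ is
abelian if $M$ is.
\end{enumerate}
\end{Le}

\begin{proof}
i) Put $K=\Ker(e_1)$. By split exactness $\Theta K\to\Ker(\Theta e_1)$ is
surjective. Now apply Lemma \ref{idem}\,i) to the remaining idempotents and
use induction on $m$.

ii) Let $Y$ be the coproduct of $K$ and $K'$, with its two idempotents. The
commutator of the images of $\Theta K$ and $\Theta K'$ in $\Theta Y$ lies in
$\cro(\Theta Y)=\cro(Y)^\Theta$. By Lemma \ref{idem}\,ii) the morphism
$Y\to M$ takes $\cro(Y)$ into $[K,K']$.
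\end{proof}

Suppose now that $\boxtimes$ is a split exact monoidal structure on $\Pol_n$
with unit $U$. Fix $m$, and let $\iota:I=\gamma_mU\to U$ be the inclusion.
Lemma \ref{theta}\,ii), applied to $M\boxtimes-$, shows that
\begin{equation}\label{image}
\text{the image of }M\boxtimes\iota:M\boxtimes I\to M\text{ contains }
\gamma_mM .
\end{equation}
Let $X$ be the coproduct of $m$ copies of $U$. It has inclusions $i_s$ with
images $X_s$, idempotents $e_s$ killing the $s$-th copy, and a folding map
$\nabla:X\to U$. Put $L=\cro(X)$ and $\nu=X\boxtimes\iota$. By Lemma
\ref{idem} we have $L\subset\gamma_mX$ and $\nabla(L)=I$. Combining
\eqref{image} with Lemmas \ref{idem}\,i) and \ref{theta}\,i) we find that
\begin{equation}\label{onto}
\cro(X\boxtimes I)\text{ is the image of }L\boxtimes I,\text{ and }\nu
\text{ maps it onto }L.
\end{equation}

\subsection{Proof of Theorem \ref{nogo}}
Right exact structures are split exact. They exist for $n=1$, and for $n=2$ by
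\cite{BJP}. So let $3\le n<\infty$, let $\boxtimes$ be split exact, and take
$m=n$. The object $I$ is abelian, and $I\ne0$ by \eqref{image} for $M=U_n$. We
shall derive a contradiction.

\emph{The structure of $L$.} Put $A=t_1U$ and $W=A^{\ox n}$. By Lemma
\ref{comm} each permutation $\omega$ of $\{2,\dots,n\}$ gives a morphism
$$b_\omega:W\to L,\qquad b_\omega(\bar u_1\ox\dots\ox\bar u_n)
=[i_1u_1,i_{\omega2}u_{\omega2},\dots,i_{\omega n}u_{\omega n}].$$
Its image is $L_\omega=[X_1,X_{\omega2},\dots,X_{\omega n}]$. We claim that
\begin{equation}\label{basis}
(b_\omega):\bigoplus_\omega W\to L\quad\text{is an isomorphism.}
\end{equation}
It is surjective by Lemma \ref{idem}\,ii). Let $J$ be the sum of one copy of
$A^{\ox k}$ for each word of length $k\ge1$ in $1,\dots,n$ without repeated
letters. Make $J$ a ring by concatenation, where words with a repetition are
zero. Since $A$ is linear, $1+J$ lies in $\Pol_n$. The morphisms
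$u\mapsto1+\bar u$, with $\bar u$ placed at the word $s$, define a morphism
$X\to1+J$. The image of $b_\omega(w)$ involves only one word beginning with
$1$, namely $1,\omega2,\dots,\omega n$. Its component there is $w$, with the
tensor factors permuted. This proves \eqref{basis}.

Let $\varphi_\omega:L\to I$ be equal to $\nabla$ on $L_\omega$ and zero on
$R_\omega=\bigoplus_{\tau\ne\omega}L_\tau$. Then
$\sum_\omega\varphi_\omega=\nabla|_L$. Define $\chi:L\to I$ by
$$\chi b_\omega(\bar u_1\ox\dots\ox\bar u_n)=[u_1,\dots,u_n]
\quad\text{for all }\omega.$$
It is surjective. Since $n\ge3$, we can form
$$R'_\omega=[X_1,[X_{\omega2},X_{\omega3}],X_{\omega4},\dots,X_{\omega n}].$$
By the Jacobi identity $R'_\omega$ is the image of $b_\omega-b_{\omega'}$,
where $\omega'=\omega\circ(2\,3)$. Therefore
\begin{equation}\label{jacobi}
\varphi_\omega(R_\omega)=0,\qquad\chi(R'_\omega)=0,\qquad
R_\omega+R'_\omega=L .
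\end{equation}

\emph{A convolution product.} The object $X\boxtimes I$ is abelian by Lemma
\ref{theta}. It has the projection
$$\pi=\prod_s(1-e_s\boxtimes I)
=\sum_{S\subset\{1,\dots,n\}}(-1)^{|S|}e_S\boxtimes I,
\qquad e_S=\prod_{s\in S}e_s,$$
onto $\cro(X\boxtimes I)$. For $\varphi:L\to I$ put
$\tilde\varphi=\varphi\nu\pi:X\boxtimes I\to I$. Then
$\tilde\varphi\pi=\tilde\varphi$, and $\tilde\chi$ is surjective by
\eqref{onto}. Define $d:X\to X\boxtimes X$ by $di_s=i_s\boxtimes i_s$, and let
$\varphi*\chi$ be the composite
$$X\boxtimes I\xrightarrow{d\boxtimes I}X\boxtimes X\boxtimes I
\xrightarrow{X\boxtimes\tilde\chi}X\boxtimes I\xrightarrow{\tilde\varphi}I.$$
From $\nabla\nu=\iota(\nabla\boxtimes I)$ we get
$\sum_\omega\tilde\varphi_\omega=\sum_S(-1)^{|S|}(\nabla e_S)\boxtimes I$.
Composing with each $i_s$ shows that $((\nabla e_S)\boxtimes X)d=e_S$. Hence
\begin{equation}\label{sum}
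\sum_\omega\varphi_\omega*\chi
=\sum_S(-1)^{|S|}\,\tilde\chi\circ
\Bigl(\bigl(((\nabla e_S)\boxtimes X)d\bigr)\boxtimes I\Bigr)
=\tilde\chi\pi=\tilde\chi .
\end{equation}

\emph{Vanishing of the summands.} Fix $\omega$. The subobjects $R=R_\omega$
and $R'=R'_\omega$ are central in $X$ and are killed by all $e_s$. Let
$q:X\to X/R$ and $q':X\to X/R'$ be the projections. The idempotents descend to
$X/R$, and $\cro(X/R)=L/R$. So $\nu$ and $\pi$ have analogues for $X/R$, and
likewise for $X/R'$. By \eqref{jacobi} it follows that $\tilde\varphi_\omega$
factors through $q\boxtimes I$ and $\tilde\chi$ through $q'\boxtimes I$. Thus
$\varphi_\omega*\chi$ factors through $\bar d\boxtimes I$, where
$$\bar d=(q\boxtimes q')d:X\to(X/R)\boxtimes(X/R').$$

Take $\Theta=-\boxtimes(X/R')$. Since $\bar di_s=qi_s\boxtimes q'i_s$, we have
$\bar d(X_s)\subset(qX_s)^\Theta$. Each $L_\tau$ is an iterated commutator of
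the $X_s$, so Lemma \ref{theta}\,ii) gives
$\bar d(L_\tau)\subset(qL_\tau)^\Theta$. This is zero for $\tau\ne\omega$, and
so $\bar d$ kills $R$. The subobject $R'$ is also an iterated commutator of
the $X_s$. The same argument with $\Theta=(X/R)\boxtimes-$ shows that $\bar d$
kills $R'$. By \eqref{jacobi} it kills $L$. By \eqref{onto} we conclude that
$(\varphi_\omega*\chi)\pi=0$.

Composing \eqref{sum} with $\pi$ we now obtain $\tilde\chi=0$. But
$\tilde\chi$ maps onto $I\ne0$. This contradiction proves the theorem.

\subsection{Proof of Proposition \ref{infty}}
Let $\boxtimes$ be right exact on $\Pol_\infty$, with the identity functor as
unit $U$. Take $m=6$, so that $I=\gamma_6U$, and put $I'=\gamma_7U$ and
$Q=I/I'$. The morphisms $I\boxtimes\iota$ and $\iota\boxtimes I$ from
$I\boxtimes I$ to $I$ coincide, since both become $\iota\boxtimes\iota$ after
composition with $\iota$. This morphism is surjective, by \eqref{onto} and
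$\nabla(L)=I$. It maps the images of $I'\boxtimes I$ and $I\boxtimes I'$ into
$I'$. By right exactness it induces a surjection $\kappa:Q\boxtimes Q\to Q$.

The composite of $\kappa$ with the surjection $Q\boxtimes I\to Q\boxtimes Q$
is $Q\boxtimes\iota$. Hence $\kappa(f\boxtimes1)=f\kappa$ for every
endomorphism $f$ of $Q$. In the same way $\kappa(1\boxtimes g)=g\kappa$. So
$fg\kappa=\kappa(f\boxtimes g)=gf\kappa$, and the endomorphisms of $Q$
commute.

On the other hand $Q(G)=\Lie_6(G\ab)$. Rationally this is the Schur functor of
a representation of the symmetric group $S_6$ of dimension $5!=120$. The
dimensions of the irreducible representations of $S_6$ add up to $76$, so one
of them occurs at least twice. Hence $Q\ox\QQ$ has two natural endomorphisms
which do not commute. They are restrictions of elements of $\QQ[S_6]$ acting
on the sixth tensor power, so nonzero integral multiples of them preserve $Q$.
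This is a contradiction.

\subsection{An open question}
Theorem \ref{nogo} says nothing about tensor products which fail to be exact
even on split extensions. Does the symmetric monoidal structure of $\TT_n$
extend to $\Pol_n$, for some $n\ge3$, if all exactness is given up?

\end{document}
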